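\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\IFS}{IFS}
\newcommand{\bd}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of generic transitivity]{A short proof of generic transitivity for pairs of area-preserving surface diffeomorphisms}
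\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koropecki and Nassiri that a $C^r$ generic pair of area-preserving diffeomorphisms of a compact orientable surface generates a transitive semigroup. The only generic property used is that each map has finitely many periodic points of each period.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a compact connected orientable surface without boundary, with a smooth area form $\omega$ and associated measure $\mu$. We write $\diff^r_\omega(S)$ for the group of $C^r$ diffeomorphisms $f$ with $f^*\omega=\omega$, in the $C^r$ topology. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Koropecki and Nassiri \cite{KN}]\label{th:main}
Let $1\leq r\leq\infty$. For all $(f,g)$ in a residual subset of $\diff^r_\omega(S)\times\diff^r_\omega(S)$, the iterated function system $\IFS(f,g)$ is transitive.
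\end{theorem}

Here $\IFS(f,g)$ is called transitive if some sequence $(x_k)_{k\in\N}$ with $x_{k+1}\in\{f(x_k),g(x_k)\}$ is dense in $S$.

Theorem \ref{th:main} was preceded by the work of Moeckel \cite{moeckel} and Le Calvez \cite{lecalvez} on drift for twist maps of the annulus. The proof in \cite{KN} (see also its erratum) shows that the obstructions to transitivity for a generic map are pairwise disjoint annular continua. For this it needs KAM theory, Mather's theorem on the branches of saddles \cite{mather-area}, Pixton's theorem on homoclinic points \cite{pixton}, and Koropecki's description of aperiodic invariant continua \cite{koro}. It is carried out for $r\geq 16$, and lower regularity is reached by smoothing. Some of these ingredients can now be replaced by results of Koropecki, Le Calvez and Nassiri \cite{KLN} or of Oliveira and Contreras \cite{OC}, which are substantial theorems in their own right.

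The proof below uses none of these dynamical results, and it treats all $r$ at once. It quotes three classical facts: a generic map has finitely many periodic points of each period, a complementary domain of a continuum has a prime ends compactification, and a nonwandering orientation-preserving homeomorphism of the plane has a fixed point. What allows this economy is that we never try to show that the boundaries of invariant domains are disjoint, annular, or free of periodic points. It is enough to sort the domains into countably many classes, inside which boundaries do not cross.

The argument runs as follows. In \S\ref{sec:ifs} we show that a non-transitive pair has a common periodic domain. In \S\ref{sec:cores} we decompose such a domain into a compact core and finitely many collars. The main step is in \S\ref{sec:nested}: two invariant domains with the same large core have nested collars. Otherwise one domain would cut a periodic disk out of a collar of the other. The period of this disk is dictated by the circle of prime ends, so the disk would contain one of finitely many points, all of which can be put in the core beforehand. Nested collars are determined by their areas, so the periodic domains of a map depend on boundedly many real parameters. In \S\ref{sec:separating} we conjugate $g$ by a family of shears with more parameters than $f$ and $g$ have together, and in \S\ref{sec:proof} we conclude.

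The general plan, which is to pass to common periodic domains and then separate two small invariant families by a conjugation and a dimension count, comes from \cite{moeckel} and \cite{KN}. The use of area together with prime ends goes back to Cartwright and Littlewood \cite{CL} and Mather \cite{mather-area}, and fixed points in periodic complementary disks are exploited in \cite{FLC,koro}. The contribution of this note is the nesting argument of \S\ref{sec:nested}, and the count by areas that it permits.

\section{Transitivity and periodic domains}\label{sec:ifs}

A \emph{domain} is a nonempty connected open subset of $S$. A homeomorphism of $S$ is \emph{conservative} if it preserves the orientation and $\mu$. Since $\mu$ is finite and positive on open sets, every component of an open set invariant by a conservative homeomorphism is periodic.

We say that a pair of homeomorphisms $(f,g)$ \emph{connects} $B$ to $B'$ if $w(B)\cap B'\neq\emptyset$ for some $w$ in the semigroup generated by $f$ and $g$. For open sets $B$ and $B'$, this is a $C^0$ open condition on $(f,g)$. Fix a basis $\{B_n\}_{n\geq 1}$ of the topology of $S$ consisting of open disks. The first lemma is the usual criterion for transitivity.

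\begin{lemma}\label{lem:criterion}
$\IFS(f,g)$ is transitive if and only if $(f,g)$ connects $B_i$ to $B_j$ for all $i,j$.
\end{lemma}

\begin{proof}
A dense sequence in $S$ visits $B_i$ and later $B_j$, so the condition is necessary. If it holds, we can choose inductively closed disks $D_1\supset D_2\supset\cdots$ and elements $w_1,w_2,\dots$ of the semigroup such that $w_n\cdots w_1(D_n)\subset B_n$. Start at a point of $\bigcap_n D_n$ and apply the words $w_1,w_2,\dots$ one letter at a time. The resulting sequence is dense.
\end{proof}

\begin{definition}
A domain $U$ is \emph{admissible} if it is a component of $S\sm\ol V$ for some domain $V$. We denote by $\mc D(f)$ the set of admissible domains $U$ such that $f^n(U)=U$ for some $n\geq 1$.
\end{definition}

\begin{lemma}\label{lem:obstruction}
Let $f,g$ be conservative and let $B,B'$ be open disks. If $(f,g)$ does not connect $B$ to $B'$, there is $U\in\mc D(f)\cap\mc D(g)$ with $B\subset U$ and $U\cap B'=\emptyset$.
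\end{lemma}

\begin{proof}
Let $K$ be the closure of $\bigcup_w w(B)$, where $w$ ranges over the semigroup. Then $K\cap B'=\emptyset$ and $f(K)\subset K$. The open set $\inter K\sm f(K)$ has measure zero, so it is empty. As $K$ is the closure of its interior, $f(K)=K$. Likewise $g(K)=K$. In particular $B\subset f^{-1}(K)=K$.

Let $V$ be the component of $S\sm K$ containing $B'$, and let $U$ be the component of $S\sm\ol V$ containing $B$. Some power of $f$ preserves $V$, so some further power preserves $U$. The same holds for $g$.
\end{proof}

\section{Prime ends and cores}\label{sec:cores}

This section contains no dynamics. We need only the following part of Carath\'eodory's theory of prime ends, in the form given to it by Mather. See \cite[Lemma 2.3]{mather-area} for the finiteness of the number of ends, \cite{mather-area,mather-prime} for the compactification, and \cite[\S2]{OC} or \cite[\S3]{KLN} for summaries.

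\begin{theorem}\label{th:prime}
Let $K\subset S$ be a continuum with more than one point, and let $U$ be a component of $S\sm K$. Then $U$ is the interior of a compact surface with boundary $\wh U$ with the following properties.
\begin{enumerate}
\item If $f$ is a homeomorphism of $S$ and $f(U)=U$, then $f|_U$ extends to a homeomorphism $\wh f$ of $\wh U$.
\item A path $[0,1)\to U$ which converges in $S$ to a point of $\bd U$ converges in $\wh U$ to a point of $\bd\wh U$. Two such paths with different limits in $S$ have different limits in $\wh U$.
\end{enumerate}
\end{theorem}

This applies to every admissible domain, with $K=\ol V$.

\begin{definition}
A \emph{core} of an admissible domain $U$ is a compact connected subsurface $C\subset U$ such that $\wh U\sm\inter C$ is a disjoint union of closed annuli, each joining a circle of $\bd C$ to a circle of $\bd\wh U$. The components of $U\sm C$ are the \emph{collars}; there is one for each circle of $\bd C$.
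\end{definition}

Fix a triangulation of $S$, and let $\mc C$ be the countable set of subsurfaces which are subcomplexes of its iterated barycentric subdivisions. Let $\kappa$ be the genus of $S$.

\begin{lemma}\label{lem:core}
Every compact subset of an admissible domain $U$ lies in a core of $U$ which belongs to $\mc C$. Every core has at most $\kappa+1$ boundary circles.
\end{lemma}

\begin{proof}
Take disjoint annular neighborhoods of the circles of $\bd\wh U$ which miss the given compact set. Each of them contains an essential simple closed curve in $U$ made of edges of a fine enough subdivision. These curves bound the required core.

If $C$ is a core, then $S\sm C$ is the union of $\ol V$, the collars, and the components of $S\sm\ol V$ other than $U$. Each of these sets is connected and accumulates on $\ol V$, so $S\sm C$ is connected. Cutting $S$ along all circles of $\bd C$ but one therefore leaves it connected, and this is possible for at most $\kappa$ disjoint circles.
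\end{proof}

\section{The generic condition and nested collars}\label{sec:nested}

\begin{definition}
We denote by $\mc F$ the set of conservative homeomorphisms $f$ such that $\fix(f^n)$ is finite for every $n\geq 1$.
\end{definition}

\begin{remark}\label{rem:generic}
The set $\mc F$ is invariant under positive powers and under conjugation by conservative homeomorphisms. By Robinson's theorem \cite{robinson}, for $1\leq r\leq\infty$ a generic $f\in\diff^r_\omega(S)$ has the property that $1$ is not an eigenvalue of $Df^n(p)$ for any $n\geq1$ and $p\in\fix(f^n)$. Such fixed points are isolated, so $\mc F\cap\diff^r_\omega(S)$ is dense in $\diff^r_\omega(S)$.
\end{remark}

We will use Brouwer's theorem in the following form (see \cite{brouwer} or \cite[\S1]{franks}).

\begin{theorem}\label{th:brouwer}
An orientation-preserving homeomorphism of the plane which has a nonwandering point has a fixed point.
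\end{theorem}

In particular, a conservative homeomorphism has a fixed point in each invariant open disk.

\begin{lemma}\label{lem:good}
Let $f\in\mc F$ and let $U$ be an admissible domain with $f(U)=U$. Then $U$ has a core $C\in\mc C$ such that $f(C)\cap C\neq\emptyset$ and the following holds: if $X\subset\wh U$ is an $\wh f$-invariant continuum containing $C$, then each circle of $\bd\wh U$ is either contained in $X$ or disjoint from $X$.
\end{lemma}

We call such a core \emph{good} for $f$ and $U$.

\begin{proof}
All periodic points of an orientation-preserving circle homeomorphism have the same period. Hence there is $q\geq1$ such that $\wh f^{\,q}$ preserves each circle of $\bd\wh U$ and fixes every periodic point of $\wh f$ in $\bd\wh U$. By Lemma \ref{lem:core} we can choose a core $C\in\mc C$ containing the finite set $U\cap\fix(f^q)$, as well as some point of $U$ and its image.

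Suppose that $X$ meets a circle $b$ of $\bd\wh U$ without containing it. Let $J$ be a component of $b\sm X$, and let $R$ be the component of $\wh U\sm X$ containing $J$. Since $R$ misses $C$, it lies in $N\cup b$, where $N$ is the collar adjacent to $b$. Collapsing $\wh U\sm(N\cup b)$ to a point gives a closed disk $D$ bounded by $b$. In $D$ the set $X$ becomes a continuum $X_*$ which meets $b$, and $R$ is a component of $D\sm X_*$. This has two consequences.
\begin{enumerate}
\item[(a)] $R\cap\bd\wh U=J$. Indeed, an arc in $R$ crossing $D$ from $J$ to another component of $b\sm X$ would separate two points of $X_*$ in $D$.
\item[(b)] $R\cap U$ is an open disk. Indeed, it is connected, and so it is a component of the complement of a continuum in the sphere $D/b$, namely of the image of $X_*$.
\end{enumerate}

Now $R\cap U$ is a component of the invariant open set $U\sm X$, so $R$ is periodic. By (a), $J$ is periodic, and so are its endpoints. These endpoints are therefore fixed by $\wh f^{\,q}$. Since $\wh f^{\,q}$ preserves the orientation of $b$, it preserves $J$, and hence it preserves $R$. By (b) and Theorem \ref{th:brouwer}, $f^q$ has a fixed point in $R\cap U\subset U\sm C$. This contradicts the choice of $C$.
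\end{proof}

\begin{lemma}\label{lem:nested}
Let $f\in\mc F$, and let $U$ and $U'$ be $f$-invariant components of $S\sm\ol V$ and $S\sm\ol{V'}$ respectively, where $V$ and $V'$ are domains with $V\cap V'\neq\emptyset$. Suppose that $C$ is a core of both $U$ and $U'$, and is good for $f$ and $U$. If $N$ and $N'$ are the collars of $U$ and $U'$ at the same circle of $\bd C$, then $N'\subset N$ or $N\subset N'$.
\end{lemma}

\begin{proof}
Let $W$ be the component of $U\cap U'$ containing $C$. It is invariant because $f(C)\cap C\neq\emptyset$, so its closure $X$ in $\wh U$ is an invariant continuum containing $C$. The open set $E=W\cap N\cap N'$ is nonempty, since it contains the points just outside $C$ along the given circle. Let $b$ be the circle of $\bd\wh U$ adjacent to $N$. As $C$ is good, there are two cases.

Suppose first that $X\cap b=\emptyset$. Then $E$ is relatively compact in $U$. A point of $\ol E\cap N'$ therefore lies in $U\cap U'$, hence in $W$, and it lies in $U\sm C$, hence in $N$. Thus $E$ is closed in the connected set $N'$. It follows that $N'=E\subset N$.

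Suppose now that $b\subset X$. We claim that $N\cap V'=\emptyset$. If not, the domain $V'$ contains a simple closed curve passing through a point $x\in N$ and a point of $V$. Let $\sigma$ be the component containing $x$ of the intersection of this curve with $U$. It is an open arc with endpoints in $\bd U$, and they are distinct because a subarc of the curve lies in $V$. Being in $V'$, the arc $\sigma$ misses $W\supset C$, so $\sigma\subset N$. By Theorem \ref{th:prime}(2), its closure in $\wh U$ is an arc with two distinct endpoints in $b$. This arc cuts off from $\wh U$ a half-disk which is disjoint from $C$ and contains an interval of $b$. The connected set $W$ contains $C$ and misses $\sigma$, so it misses the half-disk. This contradicts $b\subset X$ and proves the claim.

Since $N$ is open, the claim gives $N\subset S\sm\ol{V'}$. As $N$ is connected, meets $N'$ and misses $C$, we conclude that $N\subset N'$.
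\end{proof}

From now on $\norm{\cdot}$ is the $\ell^1$ norm and $\sd$ denotes symmetric difference.

\begin{proposition}\label{pro:small}
If $f\in\mc F$, then $\mc D(f)$ is a countable union of classes $\mc A$, each of which admits a map $a\colon\mc A\to\R^{\kappa+1}$ such that
\[
\mu(U\sd U')\leq\norm{a(U)-a(U')}\qquad\text{for all }U,U'\in\mc A.
\]
\end{proposition}

\begin{proof}
For each $U\in\mc D(f)$, choose $n\geq1$ with $f^n(U)=U$, a core $C\in\mc C$ which is good for $f^n$ and $U$, and a domain $V$ such that $U$ is a component of $S\sm\ol V$. Choose also a point $z\in V$ in a fixed countable dense subset of $S$. Sort the domains into classes according to the triple $(n,C,z)$.

Within a class, number the $k\leq\kappa+1$ circles of $\bd C$, let $N_1(U),\dots,N_k(U)$ be the corresponding collars, and set $a(U)=(\mu(N_1(U)),\dots,\mu(N_k(U)),0,\dots,0)$. By Lemma \ref{lem:nested} applied to $f^n$, the sets $N_j(U)$ and $N_j(U')$ are nested. Hence
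\[
\mu(U\sd U')\leq\sum_{j=1}^k\mu\big(N_j(U)\sd N_j(U')\big)=\norm{a(U)-a(U')}.\qedhere
\]
\end{proof}

\section{Separating two families of domains}\label{sec:separating}

We first construct perturbations which move, at a definite speed, every domain that contains one given disk and avoids another.

\begin{lemma}\label{lem:shear}
Let $B,B'$ be open disks and $m\geq1$. There are $c,\delta>0$ and a smooth action $t\mapsto h_t$ of $\R^m$ by elements of $\diff^\infty_\omega(S)$ such that
\[
\mu(h_t(U)\sd U)\geq c\norm{t}
\]
whenever $\norm{t}\leq\delta$ and $U$ is an open set with $B\subset U$ and $U\cap B'=\emptyset$.
\end{lemma}

\begin{proof}
Take a smooth simple closed curve meeting $B$ and $B'$. Near it there are coordinates $(x,y)\in\R/\Z\times(-\epsilon,\epsilon)$, with the curve at $y=0$, in which $\omega=dx\wedge dy$. (If $\omega=\rho\,dx\wedge du$ in tubular coordinates $(x,u)$, take $y=\int_0^u\rho$.) After reducing $\epsilon$, there are $x_0<x_1<x_0+1$ and $\delta>0$ such that the rectangles $\abs{x-x_0}\leq\delta$ and $\abs{x-x_1}\leq\delta$ lie in $B$ and $B'$ respectively.

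Choose smooth functions $\beta_1,\dots,\beta_m\colon(-\epsilon,\epsilon)\to[0,1]$ with disjoint compact supports and the same integral $c>0$. Define
\[
h_t(x,y)=(x+\tau_t(y),y),\qquad \tau_t=\sum_{i=1}^m t_i\beta_i,
\]
and let $h_t$ be the identity outside the annulus.

Let $U_y\subset\R/\Z$ be the slice of $U$ at height $y$. It contains the $\delta$-neighborhood of $x_0$ and misses that of $x_1$. So if $\abs{\tau}\leq\delta$, translating $U_y$ by $\tau$ changes the length of its intersection with $[x_0,x_1]$ by exactly $\tau$. Therefore $(U_y+\tau)\sd U_y$ has length at least $\abs{\tau}$. Integrating in $y$ gives $\mu(h_t(U)\sd U)\geq\int\abs{\tau_t(y)}\,dy=c\norm{t}$.
\end{proof}

\begin{proposition}\label{pro:separate}
Let $f,g\in\mc F$, let $B,B'$ be open disks, and let $h_t$ and $\delta$ be given by Lemma \ref{lem:shear} with $m=2\kappa+3$. Then for Lebesgue almost every $t$ with $\norm{t}\leq\delta/2$, the pair $(f,h_tgh_t^{-1})$ connects $B$ to $B'$.
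\end{proposition}

\begin{proof}
Let $T$ be the set of parameters with $\norm{t}\leq\delta/2$ for which this fails. For each $t\in T$, Lemma \ref{lem:obstruction} provides a domain $U_t\in\mc D(f)$ which contains $B$, misses $B'$, and satisfies $U'_t:=h_t^{-1}(U_t)\in\mc D(g)$. By Proposition \ref{pro:small}, $T$ is a countable union of sets $T_0$ on each of which $U_t$ stays in one class of $\mc D(f)$ and $U'_t$ stays in one class of $\mc D(g)$. Let $a$ and $a'$ be the maps attached to these two classes, and define
\[
\Phi\colon T_0\to\R^{2\kappa+2},\qquad \Phi(t)=\big(a(U_t),a'(U'_t)\big).
\]
For $s,t\in T_0$ we have $h_{t-s}(U_s)=h_t(U'_s)$ and $h_t(U'_t)=U_t$. Since $h_t$ preserves $\mu$,
\begin{align*}
c\norm{t-s}&\leq\mu\big(h_t(U'_s)\sd U_s\big)\\
&\leq\mu\big(h_t(U'_s)\sd h_t(U'_t)\big)+\mu(U_t\sd U_s)\leq\norm{\Phi(t)-\Phi(s)}.
\end{align*}
Thus $\Phi$ is injective and has a Lipschitz inverse. So $T_0\subset\R^{2\kappa+3}$ is a Lipschitz image of a subset of $\R^{2\kappa+2}$, and it has measure zero. Hence $T$ has measure zero.
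\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We deduce Theorem \ref{th:main} from a more precise statement, in which $f$ and $g$ need not be differentiable and $g$ is changed only by a conjugation. Recall that $\diff^r_\omega(S)$ is a completely metrizable topological group.

\begin{theorem}\label{th:conjugate}
Let $f,g\in\mc F$ and $1\leq r\leq\infty$. Then $\IFS(f,hgh^{-1})$ is transitive for all $h$ in a residual subset of $\diff^r_\omega(S)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main} from Theorem \ref{th:conjugate}]
By Lemma \ref{lem:criterion}, the transitive pairs form a $G_\delta$ subset of $\diff^r_\omega(S)\times\diff^r_\omega(S)$. By Remark \ref{rem:generic}, the pairs $(f,g)$ with $f,g\in\mc F$ are dense. By Theorem \ref{th:conjugate}, each of these is a limit of transitive pairs $(f,hgh^{-1})$, with $h$ tending to the identity. So the $G_\delta$ set is dense.
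\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conjugate}]
Let $\mc H_{ij}$ be the open set of all $h\in\diff^r_\omega(S)$ such that $(f,hgh^{-1})$ connects $B_i$ to $B_j$. Given any $h\in\diff^r_\omega(S)$, apply Proposition \ref{pro:separate} to $f$ and $hgh^{-1}\in\mc F$. It gives arbitrarily small $t$ with $h_th\in\mc H_{ij}$, so $\mc H_{ij}$ is dense. By Lemma \ref{lem:criterion}, the residual set $\bigcap_{i,j}\mc H_{ij}$ has the required property.
\end{proof}

\begin{remark}
The deduction of Theorem \ref{th:main} can also be made with $f$ held fixed. It shows that for every $f\in\mc F$ and every $1\leq r\leq\infty$, the system $\IFS(f,g)$ is transitive for a generic $g\in\diff^r_\omega(S)$. In \cite{KN} this is proved for Moser generic $f$ and $r\geq16$.
\end{remark}

\end{document}
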